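\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Cd}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\px}{\partial_x}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{Convergence of a conserved reaction-diffusion system to the Langevin equations of the Manna class, and their mapping to an interface in a random medium}
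\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Langevin equations of conserved directed percolation are the field theory proposed for the Manna class of stochastic sandpiles. They combine a square-root noise with a singular product. We prove that on the circle they have a martingale solution which is unique in law. We also prove the mapping of Le Doussal and Wiese: on a distinguished line of parameters, the time-integrated activity is the almost surely unique solution of a quenched Edwards--Wilkinson equation whose disorder is white in space and Ornstein--Uhlenbeck in the height. Finally, we derive the equations as the scaling limit of the reaction-diffusion model of Pastor-Satorras and Vespignani with slow reactions. The proof combines a stochastic compactness argument with a pathwise comparison principle for the interface.
\end{abstract}

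\section{Introduction}

Let $\T=\R/\Z$, let $T>0$ and let $\xi$ be a space-time white noise on $(0,T)\times\T$. The Langevin equations of conserved directed percolation (C-DP) couple an activity $\rho\ge0$ to a conserved density $\phi$:
\begin{equation}\label{cdp}
\begin{aligned}
\partial_t\rho&=\Delta\rho+a\rho-b\rho^2+\gamma\rho\phi+\sigma\sqrt\rho\,\xi &&\text{in }(0,T)\times\T,\\
\partial_t\phi&=\Delta\rho &&\text{in }(0,T)\times\T,\\
(\rho,\phi)|_{t=0}&=(\rho_0,\phi_0)&&\text{in }\T.
\end{aligned}
\end{equation}
The data are subject to three hypotheses.
\begin{itemize}
\item[$H_1$:] $\gamma>0$, $\sigma>0$, $b\ge0$ and $a\in\R$.
\item[$H_2$:] $\rho_0$ is a nonnegative continuous function.
\item[$H_3$:] The distribution $f:=\phi_0+a/\gamma$ has the form $f=\bar f+\Delta V_0$, with $\bar f\in\R$ and $V_0\in C^{1+\alpha}(\T)$ for some $\alpha\in(\frac14,\frac12)$.
\end{itemize}

\begin{remark}
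$H_3$ allows $\phi_0$ to be a sample of spatial white noise. This is the regularity to be expected of $\phi$ at positive times, even for smooth data. The noise limits the spatial H\"older exponent of $\rho$ to less than $\frac12$, so the product $\rho\phi$ has no classical meaning.
\end{remark}

\subsection{Concepts of solution and main results}

Time is written as a subscript, and $\la\cdot,\cdot\ra$ is the duality pairing on $\T$. We introduce the odometer $u$ and two associated fields,
\[
u_t=\int_0^t\rho_r\,dr,\qquad V=V_0+u,\qquad q=\px V.
\]
The second equation of \eqref{cdp} gives $\phi=\phi_0+\Delta u$, hence $a+\gamma\phi=\gamma(\bar f+\px q)$. Since $\partial_tq=\px\rho$, smooth fields satisfy
\begin{equation}\label{product}
\rho\,\px q=\px(\rho q)-\tfrac12\partial_t(q^2).
\end{equation}
If $q$ is continuous, the right-hand side is a distribution, and it is the limit of the products of the spatially mollified fields. We take it as the definition of the product. No counterterm is involved.

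\begin{defi}\label{defmart}
A martingale solution of \eqref{cdp} is an adapted, weakly continuous process $\rho$ with values in the finite nonnegative measures on $\T$, defined on some filtered probability space and starting at $\rho_0$, with the following properties. Almost surely $\rho\in L^2((0,T)\times\T)$, and $u$, $\px u$ are continuous on $[0,T]\times\T$. For every $\psi\in C^\infty(\T)$,
\begin{equation}\label{mp}
\begin{aligned}
M_t(\psi):={}&\la\rho_t+\tfrac\gamma2q_t^2,\psi\ra-\la\rho_0+\tfrac\gamma2q_0^2,\psi\ra\\
&-\int_0^t\Big(\la\rho_r,\psi''+\gamma\bar f\psi-\gamma q_r\psi'\ra-b\la\rho_r^2,\psi\ra\Big)dr
\end{aligned}
\end{equation}
is a continuous local martingale with quadratic variation $\sigma^2\int_0^t\la\rho_r,\psi^2\ra\,dr$. We set $\phi=\phi_0+\Delta u$.
\end{defi}

The family $M$ extends to an orthogonal martingale measure \cite{Walsh}, which can be written as $\sigma\sqrt\rho\,\xi$ on an extension of the probability space \cite{KS}.

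We next describe the interface. Let $W$ be a white noise on $\T\times\R_+$, whose second variable is a height. For a deterministic curve $\lambda:\T\to\R$ set
\begin{equation}\label{force}
G(\lambda)(dx)=\sigma\int_0^{\lambda(x)_+}e^{\gamma v}\,W(dx,dv),\qquad
H(\lambda)=f+e^{-\gamma\lambda_+}\big(\rho_0-f+G(\lambda)\big).
\end{equation}
At constant heights $v,v'\ge0$, the random force $e^{-\gamma v}G(v)$ has covariance
\[
\frac{\sigma^2}{2\gamma}\,\delta(x-x')\big(e^{-\gamma|v-v'|}-e^{-\gamma(v+v')}\big).
\]
Lemma \ref{lemG} gives a continuous version of $G$, defined for all $\lambda\in C^{1+\alpha}(\T)$ outside a single null set. The quenched Edwards--Wilkinson equation is
\begin{equation}\label{qew}
\partial_tu=\Delta u+H(u_t),\qquad u_0=0.
\end{equation}

\begin{defi}
Let $\X$ be the space of functions on $[0,T]\times\T$ for which
\[
\|u\|_\X=\sup_t\|u_t\|_{C^{1+\alpha}}+\sup_{r<t}\frac{\|u_t-u_r\|_\infty}{(t-r)^{(1+\alpha)/2}}<\infty.
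\]
For a given realization of $W$, a solution of \eqref{qew} is an element of $\X$ which vanishes at $t=0$ and satisfies the equation in the sense of distributions.
\end{defi}

This definition asks for no measurability or adaptedness with respect to $W$.

\begin{teo}[Well-posedness]\label{thmA}
Under $H_1$--$H_3$, Problem \eqref{cdp} has a martingale solution, and its law is unique. Almost surely $\rho$ is a continuous function on $[0,T]\times\T$.
\end{teo}

\begin{teo}[Mapping to the interface]\label{thmB}
Assume $H_1$--$H_3$.
\begin{itemize}
\item[(i)] For almost every $W$, Problem \eqref{qew} has exactly one solution $u$. It is continuously differentiable in time, and $\partial_tu$ is a martingale solution of \eqref{cdp} with $b=\gamma$.
\item[(ii)] For every $b\ge0$ and every martingale solution of \eqref{cdp}, there is a white noise $W$ on an extension of the probability space such that $u\in\X$ and
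\begin{equation}\label{memory}
\partial_tu=\Delta u+H(u_t)-(b-\gamma)\int_0^te^{-\gamma(u_t-u_r)}\rho_r^2\,dr.
\end{equation}
\end{itemize}
\end{teo}

The particle system is the continuous-time model of \cite{PSV}. Each site $x$ of $\T_N=N^{-1}\Z/\Z$ carries $n_A(x)$ inactive and $n_B(x)$ active particles. Inactive particles do not move. Given $k_1,k_2>0$, the transitions are as follows:
\begin{itemize}
\item each active particle jumps to each neighbouring site at rate $N^2$;
\item the reaction $B\to A$ occurs at $x$ at rate $k_1\sqrt N\,n_B(x)$;
\item the reaction $A+B\to2B$ occurs at $x$ at rate $k_2\sqrt N\,n_A(x)n_B(x)$.
\end{itemize}
Reactions are thus slower than jumps by a factor $N^{-3/2}$. The mean-field critical density is $\nu=k_1/k_2$, and the fluctuation fields are
\[
\rho^N=\frac1{\sqrt N}\sum_{x\in\T_N}n_B(x)\delta_x,\qquad
\phi^N=\frac1{\sqrt N}\sum_{x\in\T_N}\big(n_A(x)+n_B(x)-\nu\big)\delta_x.
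\]

\begin{teo}[Convergence]\label{thmC}
Let $a=0$, $b=\gamma=k_2$ and $\sigma^2=2k_1$. Assume $H_2$ and $H_3$, and let $s\in(1-\alpha,\frac34)$. Suppose that the initial configurations are deterministic and that $(\rho_0^N,\phi_0^N)\to(\rho_0,\phi_0)$ in $H^{-s}(\T)^2$. Then $(\rho^N,\phi^N)$ converges in law in $D([0,T];H^{-3}(\T)^2)$ to the martingale solution of \eqref{cdp}. Jointly, the linearly interpolated odometer $\sqrt N\int_0^tn_B\,dr$ converges in law in $C([0,T]\times\T)$ to the solution of \eqref{qew}.
\end{teo}

\begin{remark}
By Skorokhod's representation theorem, the result extends to random initial data which converge in law. For example, let the $n_A(x)$ and $n_B(x)$ be independent Poisson variables with means $\nu+cN^{-1/2}$ and $\rho_0(x)N^{-1/2}$. Then $\phi_0=c+\rho_0+\sqrt\nu\,\zeta$, where $\zeta$ is a spatial white noise.
\end{remark}

\subsection{State of the art}

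System \eqref{cdp} was proposed on phenomenological grounds by Vespignani, Dickman, Mu\~noz and Zapperi \cite{VDMZ}. It was obtained from the above particle model in \cite{PSV,JS} by truncating a path integral. Le Doussal and Wiese \cite{LDW} found the change of variables which leads to \eqref{qew} and \eqref{memory}. Their argument is formal, since it performs a time change separately at each point of a continuum. They conclude by proposing that the link between C-DP, sandpiles and interfaces be put on rigorous grounds, as had been done for the KPZ equation. We know of no earlier proof of existence or uniqueness for \eqref{cdp}, and of no rigorous derivation from a particle system, in any dimension.

Equations with square-root noise and a local drift were derived from particle systems by Mueller and Tribe \cite{MT}. A general convergence criterion, conditional on uniqueness in law, is given in \cite{GCY}. The closest results to ours concern spatial epidemics \cite{Lalley,LPZ}, where the growth rate depends on the odometer $u$ and uniqueness follows from Dawson's Girsanov theorem \cite{Dawson}. In \eqref{cdp} the growth rate contains $\Delta u$, which is not a function, and this reduction to super-Brownian motion is not available. Perkowski and Rosati \cite{PR} construct super-Brownian motion in a white noise potential. Their potential is given in advance, whereas here it is produced by the solution. The pathwise uniqueness theorems of \cite{MP,LXY} do not cover the coefficient $\sqrt\rho$. Continuum limits of sandpiles with deterministic toppling and random driving are studied in \cite{BGN} and are equations of a different type.

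For the quenched Edwards--Wilkinson equation, pinning and propagation among function-valued obstacles are treated in \cite{DDS,DS}. Matsuda and Yi \cite{MY} consider a Gaussian disorder which is white in space and coloured in the height. The force \eqref{force} is not even $\frac12$-H\"older continuous in the height, so uniqueness does not follow from the usual contraction argument.

\subsection{Aim of the study}

We carry out, in one space dimension, the part of the programme of \cite{LDW} which concerns the continuum theories: we give them a meaning, prove the exact mapping, and derive them from a microscopic model. The last result is a weak-interaction limit, like that of Bertini and Giacomin \cite{BG} for KPZ. We make no claim about critical exponents, about the Manna sandpile with fixed rates, or about higher dimensions.

Convergence is proved by the stochastic compactness method, in which tightness, Skorokhod representation and identification of the martingale are followed by a uniqueness argument. See \cite{FG} for the method and \cite{BNSZ} for its use with a two-point flux discretization. Three further ingredients are needed.

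First, the particle system has an energy whose divergent It\^o correction is compensated by the discreteness of the particles. Second, $e^{\gamma u}(\rho-\phi)$ is an exact martingale on the lattice. We can therefore pass to the limit without forming the product $\rho\phi$. Third, uniqueness is proved for the interface. A pathwise form of Middleton's no-passing rule \cite{Mid} gives a smallest and a largest solution, and a weighted estimate in expectation shows that they coincide. The weight $e^{-\gamma V}$ plays the role of the exponential transform used for the Anderson model in \cite{HL}.

\subsection{Outline}

Section \ref{secframe} introduces the function spaces and the evolution equations of the lattice fields. Section \ref{secstab} contains the estimates which are uniform in $N$. In Section \ref{secconv} we show that every limit point is a martingale solution. Section \ref{secint} proves uniqueness for the interface equation and does not use the particle system. In Section \ref{secuniq} we map martingale solutions to interfaces and complete the proofs of the three theorems.

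\section{The framework}\label{secframe}

\subsection{Function spaces and notations}

Let $\Cd$ be the space of distributions $\zeta=c+\px g$ with $c\in\R$ and $g\in C^\alpha(\T)$. For $x,y\in\R$ we write $\zeta[x,y]=c(y-x)+g(y)-g(x)$, and we set
\[
\|\zeta\|_\Cd=\sup_{0<y-x\le1}(y-x)^{-\alpha}\,|\zeta[x,y]|.
\]
The product with $\chi\in H^1(\T)$ is given by $(\chi\zeta)[x,y]=\chi(y)\zeta[x,y]-\int_x^y\chi'(z)\zeta[x,z]\,dz$. Hence
\begin{equation}\label{mult}
|(\chi\zeta)[x,y]|\le\Big(|\chi(y)|+\int_x^y|\chi'|\Big)\sup_{x\le z\le y}|\zeta[x,z]|.
\end{equation}
Let $P_t=e^{t\Delta}$, with kernel $p_t$ on $\T$ and $p^\R_t$ on $\R$. Then
\begin{equation}\label{heat}
P_t\zeta(x)=-\int_\R(p_t^\R)'(y-x)\,\zeta[x,y]\,dy.
\end{equation}
This gives $\|\px^jP_t\zeta\|_\infty\le C_jt^{(\alpha-1-j)/2}\|\zeta\|_\Cd$ for $t\le T$, and hence the classical Schauder estimate
\begin{equation}\label{schauder}
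\Big\|\int_0^\cdot P_{\cdot-r}\zeta_r\,dr\Big\|_\X\le C\sup_{r\le T}\|\zeta_r\|_\Cd.
\end{equation}

We fix $1-\alpha<s<s'<\frac34$. Then $\Cd\subset H^{-s}$. Since $s>\frac12$, the space $H^s$ is a Banach algebra of continuous functions, and it acts continuously on $H^{-s}$ by multiplication. A subscript $\eps$ denotes convolution in space with a smooth, even, nonnegative mollifier supported in $[-\eps,\eps]$.

\subsection{Lattice functions and discrete norms}

From here to the end of Section \ref{secconv}, the parameters are those of Theorem \ref{thmC}. In particular $f=\phi_0$ and $\nu=\sigma^2/(2\gamma)$.

A function $g$ on $\T_N$ is identified with the measure $N^{-1}\sum_xg(x)\delta_x$. Thus $\la g,\psi\ra=N^{-1}\sum_xg(x)\psi(x)$, and $\rho^N=\sqrt N n_B$ as a lattice function. The Fourier coefficients $\hat g(k)$ of this measure are $N$-periodic in $k$. With $I_N=\Z\cap(-\frac N2,\frac N2]$ we have $\sum_{k\in I_N}|\hat g(k)|^2=\la g,g\ra$. The discrete Laplacian $\Delta_N$ multiplies $\hat g(k)$ by $-\kappa_k$, where
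\[
\kappa_k=4N^2\sin^2(\pi k/N),\qquad \kappa_k\le4\pi^2k^2\text{ on }\Z,\qquad\kappa_k\ge16k^2\text{ on }I_N.
\]

The odometer $u^N_t=\int_0^t\rho^N_r\,dr$ is treated differently. As a function on $\T$, it is extended by linear interpolation, while $\hat u^N$ still denotes the coefficients of the lattice function. For $k\in I_N$ and $j\neq0$, the interpolant has Fourier coefficients bounded by $|\hat u^N(k)|$ at $k$ and by $|\hat u^N(k)|\,k^2/(k+jN)^2$ at $k+jN$. Therefore
\begin{equation}\label{interp}
\|u_t^N\|_{H^{s'}}^2\le C\sum_{k\in I_N}(1+|k|)^{2s'}|\hat u_t^N(k)|^2.
\end{equation}

\begin{lem}\label{leminit}
For all data satisfying $H_2$ and $H_3$, there are configurations such that $(\rho_0^N,\phi_0^N)\to(\rho_0,\phi_0)$ in $(H^{-s})^2$.
\end{lem}

\begin{proof}
By a diagonal argument, it suffices to approximate a continuous $g$ by $\sqrt N(n-\nu')$ with integers $n(x)\ge0$ in two cases: $\nu'=0$ and $g=\rho_0$; or $\nu'=\nu$ and $g$ a smooth approximation of $\phi_0-\rho_0$. In both cases $\Gamma_j=\nu'j+\sqrt N\int_0^{j/N}g$ is nondecreasing in $j$ for large $N$. Put $n(j/N)=\lfloor\Gamma_{j+1}\rfloor-\lfloor\Gamma_j\rfloor$.

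The distribution functions of $g$ and $\sqrt N(n-\nu')$ differ by $O(N^{-1/2})$, so the error is $O(N^{-1/2})$ in $H^{-1}$. The frequencies $|k|\le N$ thus contribute $O(N^{1-2s})$ to its squared $H^{-s}$-norm. The other frequencies satisfy the same bound, by periodicity and Parseval's identity, because the lattice function is $O(\sqrt N)$.
\end{proof}

\subsection{The evolution of the lattice fields}

Set $Y^N=\rho^N-\phi^N=\sqrt N(\nu-n_A)$ and $m^N_t=\la\rho_t^N,1\ra$. In this subsection and in the proofs of Section \ref{secstab} we omit the index $N$. The word \emph{bracket} means predictable quadratic variation.

\begin{prop}\label{propevol}
There are martingales $J$ and $M$, starting at zero, such that
\begin{equation}\label{lattice}
\phi_t=\phi_0+\Delta_Nu_t+J_t,\qquad dY=-\gamma\rho Y\,dt+dM.
\end{equation}
The bracket of $\hat J(k)$ is $2N^{-1/2}\kappa_k\int_0^tm_r\,dr$. The $M(x)$, $x\in\T_N$, are orthogonal, and the bracket of $\la M,\psi\ra$ is
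\begin{equation}\label{bracketM}
\int_0^t\big\la(\sigma^2-\gamma N^{-1/2}Y_r)\rho_r,\psi^2\big\ra\,dr.
\end{equation}
Moreover, at each site,
\begin{equation}\label{latticeexp}
e^{\gamma u_t}Y_t=Y_0+L_t,\qquad L_t:=\int_0^te^{\gamma u_r}\,dM_r.
\end{equation}
\end{prop}

\begin{proof}
The chain has finitely many states, so Dynkin's formula applies. Only jumps change $\phi$. They occur at total rate $2N^{5/2}m$, and each of them changes $\hat\phi(k)$ by an amount of squared modulus $N^{-3}\kappa_k$.

Only reactions change $Y(x)$. It increases by $\sqrt N$ at rate $k_2n_A\rho$ and decreases by $\sqrt N$ at rate $k_1\rho$. The formulas for the drift and the bracket follow from $\sqrt N(k_2n_A-k_1)=-\gamma Y$ and $k_1+k_2n_A=\sigma^2-\gamma N^{-1/2}Y$. Finally, \eqref{latticeexp} is the product rule, since $du=\rho\,dt$.
\end{proof}

\section{Stability estimates}\label{secstab}

We work under the assumptions of Theorem \ref{thmC}. Boundedness in probability is understood uniformly in $N$.

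\subsection{Bounds on the energy and on the odometer}

\begin{prop}\label{propenergy}
Let
\[
\mathcal E^N_t=m^N_t+\frac\gamma2\sum_{k\in I_N\setminus\{0\}}\frac{|\hat\phi^N_t(k)|^2}{\kappa_k}.
\]
There is $C$, independent of $N$, such that $\Pb(\sup_{t\le T}\mathcal E^N_t\ge R)\le C/R$ for all $R>0$.
\end{prop}

\begin{proof}
The quantity $\hat\phi(0)$ is conserved. By \eqref{lattice}, the drift of $m$ is therefore $-\gamma\la\rho,Y\ra=\gamma\la\rho,\phi\ra-\gamma\la\rho,\rho\ra$. By Proposition \ref{propevol} and Parseval's identity, the drift of the second term of $\mathcal E$ is
\[
-\gamma\la\rho,\phi\ra+\gamma\hat\phi(0)m+\gamma(N-1)N^{-1/2}m.
\]
Since $n_B$ is an integer, $\rho^2\ge\sqrt N\rho$ at each site, and so $\la\rho,\rho\ra\ge\sqrt N\,m$. The drift of $\mathcal E$ is thus at most $\gamma|\hat\phi(0)|\mathcal E$. Both $\hat\phi(0)$ and $\mathcal E_0$ are bounded in $N$, because the initial fields converge in $H^{-s}$. The claim is the maximal inequality for the nonnegative supermartingale $e^{-\gamma|\hat\phi(0)|t}\mathcal E_t$.
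\end{proof}

\begin{lem}\label{lemodo}
The variables $\sup_t\|u^N_t\|_{H^{s'}}$ and $\sup_{r<t}\|u^N_t-u^N_r\|_{L^1}/(t-r)$ are bounded in probability. Moreover $\sup_t\|J^N_t\|_{H^{-3}}\to0$ in probability.
\end{lem}

\begin{proof}
The second variable is at most $\sup_tm_t$, and $\hat u_t(0)\le T\sup_tm_t$. For the other frequencies, \eqref{lattice} gives $\kappa_k\hat u_t(k)=\hat\phi_0(k)-\hat\phi_t(k)+\hat J_t(k)$. As $s'\le1$, the first two terms contribute at most $C(\mathcal E_0+\mathcal E_t)$ to \eqref{interp}.

Let $\tau$ be the first time at which $m\ge R$, capped at $T$. By Doob's inequality, $\E\sup_{t\le\tau}|\hat J_t(k)|^2\le C_RN^{-1/2}\kappa_k$ for all $k\in\Z$. Hence
\[
\E\sup_{t\le\tau}\sum_{k\in I_N\setminus\{0\}}\frac{|k|^{2s'}}{\kappa_k^2}|\hat J_t(k)|^2\le C_RN^{2s'-3/2}\to0,
\qquad
\E\sup_{t\le\tau}\|J_t\|^2_{H^{-3}}\le C_RN^{-1/2}.
\]
Proposition \ref{propenergy} allows us to remove the stopping time.
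\end{proof}

\subsection{Bounds on the martingale}

\begin{lem}\label{lemL}
The sequence $(L^N)$ is tight in $D([0,T];H^{-s})$, and its limit points are continuous. For smooth $\psi$, the difference between the bracket of $\la L^N,\psi\ra$ and
\begin{equation}\label{mainbracket}
\frac\nu N\sum_{x\in\T_N}\big(e^{2\gamma u^N_t(x)}-1\big)\psi(x)^2
\end{equation}
tends to zero in probability, uniformly in $t\le T$.
\end{lem}

\begin{proof}
Let $\tau$ be the first time at which $m\ge R$ or $\|u\|_\infty\ge R$, capped at $T$. By the two previous results, $\Pb(\tau<T)$ is small uniformly in $N$ when $R$ is large. Let $Q_t$ be the expression \eqref{bracketM} with $\psi=1$. Since $dm=-\gamma\la\rho,Y\ra dt+d\la M,1\ra$, we have
\[
Q_t=\sigma^2\int_0^tm_r\,dr+N^{-1/2}\big(m_t-m_0-\la M_t,1\ra\big).
\]
Let $\tau_1\le\tau_2\le\tau$ be stopping times with $\tau_2-\tau_1\le\eta$. Then $\E(Q_{\tau_2}-Q_{\tau_1})\le C_R(\eta+N^{-1/2})$. By orthogonality of the $M(x)$,
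\[
\E|\hat L_{\tau_2}(k)-\hat L_{\tau_1}(k)|^2\le C_R(\eta+N^{-1/2})\qquad\text{for all }k\in\Z.
\]
Summing over $k$ gives the condition of Aldous \cite{Aldous} in $H^{-s}$. With Doob's inequality it also gives $\E\sup_{t\le\tau}\|L_t\|^2_{H^{-s''}}\le C_R$ for $\frac12<s''<s$, which is compact containment. This proves tightness. Up to time $\tau$ the jumps of $L$ have $H^{-s}$-norm at most $C_RN^{-1/2}$, so limit points are continuous.

By \eqref{bracketM}, the bracket of $\la L,\psi\ra$ equals \eqref{mainbracket} minus $N^{-1/2}\gamma\int_0^t\la e^{2\gamma u}\rho Y,\psi^2\ra dr$. From $d(e^{2\gamma u}Y)=\gamma e^{2\gamma u}\rho Y\,dt+e^{2\gamma u}dM$ and \eqref{latticeexp} we get
\[
\gamma\int_0^t\la e^{2\gamma u}\rho Y,\psi^2\ra\,dr=\la Y_0+L_t,e^{\gamma u_t}\psi^2\ra-\la Y_0,\psi^2\ra-\int_0^t\la dM_r,e^{2\gamma u_r}\psi^2\ra.
\]
The first two terms on the right are bounded in probability, uniformly in $t$, by the duality between $H^{-s}$ and $H^s$. So is the third, since its bracket at time $\tau$ is at most $C_RQ_\tau$. The factor $N^{-1/2}$ gives the claim.
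\end{proof}

\section{Convergence of the particle system}\label{secconv}

\subsection{The stochastic compactness argument}

By Lemma \ref{lemodo}, the compact embedding of $H^{s'}$ in $H^s$ and the Arzel\`a--Ascoli theorem, $(u^N)$ is tight in $C([0,T];H^s)$. We apply the theorems of Prokhorov and Skorokhod to $(u^N,L^N,J^N)$. Every subsequence has a further subsequence along which, on a new probability space,
\begin{equation}\label{skor}
(u^N,L^N,J^N)\to(u,L,0)\quad\text{in }H^s\times H^{-s}\times H^{-3},\text{ uniformly in }t,\text{ a.s.}
\end{equation}
The convergence is uniform because the limit is continuous. We equip the new space with the augmented filtration generated by $(u,L)$.

\begin{lem}\label{lemfields}
Almost surely $(\rho^N,\phi^N)\to(\rho,\phi)$ in $(H^{-3})^2$, uniformly in $t$, where $\phi=f+\Delta u$ and
\begin{equation}\label{limiteq}
\rho_t=\Delta u_t+f+e^{-\gamma u_t}(\rho_0-f+L_t).
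\end{equation}
The process $\rho$ is weakly continuous with values in the nonnegative measures, and $u_t=\int_0^t\rho_r\,dr$.
\end{lem}

\begin{proof}
The $k$-th Fourier coefficient of $\Delta_Nu^N_t$ is bounded by $4\pi^2k^2\|u^N_t\|_\infty$. It converges to that of $\Delta u_t$, uniformly in $t$. With \eqref{lattice}, this gives the convergence of $\phi^N$.

By \eqref{latticeexp}, $Y^N$ is the product of the function $e^{-\gamma u^N}$ and the measure $Y_0^N+L^N$. The first factor converges in $H^s$ and the second in $H^{-s}$. This gives the convergence of $\rho^N=\phi^N+Y^N$. Positivity and the relation between $u$ and $\rho$ pass to the limit. A path of nonnegative measures which is continuous in $H^{-3}$ is weakly continuous.
\end{proof}

\subsection{Identification of the martingale}

\begin{lem}\label{lemident}
For smooth $\psi$, $\la L,\psi\ra$ is a continuous local martingale with quadratic variation $\nu\la e^{2\gamma u_t}-1,\psi^2\ra$.
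\end{lem}

\begin{proof}
Let $\tau$ be the first time at which $\|u\|_\infty+\|L\|_{H^{-s}}\ge R$, capped at $T$, and define $\tau^N$ in the same way. For all but countably many $R$, \eqref{skor} implies $\tau^N\to\tau$ a.s. Fix such an $R$. Let $X^N_t=\la L^N_{t\wedge\tau^N},\psi\ra$, and let $A^N_t$ be \eqref{mainbracket} at time $t\wedge\tau^N$. Both are bounded uniformly in $N$.

On the original space $X^N$ is a bounded martingale, so its bracket is bounded in $L^2$. By Lemma \ref{lemL}, the bracket differs from $A^N$ by a quantity which tends to zero in $L^1$. Let $r<t$, and let $\Psi^N$ be a fixed bounded continuous function of the values of $(u^N,L^N)$ at finitely many times in $[0,r]$. Then
\[
\E\big[(X^N_t-X_r^N)\Psi^N\big]=0,\qquad
\E\big[\big((X_t^N)^2-(X_r^N)^2-A_t^N+A_r^N\big)\Psi^N\big]\to0.
\]
These expectations depend only on the law of $(u^N,L^N)$. We pass to the limit by \eqref{skor} and dominated convergence, and then let $R\to\infty$.
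\end{proof}

Thus $L$ extends to an orthogonal martingale measure with covariance measure $\sigma^2e^{2\gamma u_t(x)}\rho_t(dx)\,dt$.

\begin{lem}\label{lemX}
Almost surely $\sup_t\|L_t\|_\Cd<\infty$ and $u\in\X$.
\end{lem}

\begin{proof}
Stop when $\|u\|_\infty$ reaches $R$. The Burkholder--Davis--Gundy inequality then gives $\E\sup_t|L_t([x,y])|^p\le C_{R,p}(y-x)^{p/2}$ for all $p\ge2$. Since $\alpha<\frac12$, Kolmogorov's criterion for the $C([0,T])$-valued process $x\mapsto L_\cdot([0,x])$ proves the first claim.

Equation \eqref{limiteq} is a heat equation for $u$ with a source bounded in $H^{-s}$. As $\|P_t\|_{H^{-s}\to H^1}\le Ct^{-(1+s)/2}$ is integrable, $u$ is bounded in $H^1$. By \eqref{mult} the source is then bounded in $\Cd$, and \eqref{schauder} gives $u\in\X$.
\end{proof}

\subsection{Convergence towards a martingale solution}

\begin{prop}\label{propexist}
The process $\rho$ is a martingale solution of \eqref{cdp} with $b=\gamma$.
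\end{prop}

\begin{proof}
Let $\Theta=e^{\gamma V}$ and $S=e^{\gamma V_0}(\rho_0-f+L)$. Multiplying \eqref{limiteq} by $\Theta$ gives
\begin{equation}\label{Seq}
S=\Theta(\rho-\px q-\bar f)=\Theta\rho-\px(\Theta q)+\gamma\Theta q^2-\bar f\Theta.
\end{equation}
Define
\[
\rho^\eps=\frac{(\Theta\rho)_\eps}{\Theta_\eps},\qquad q^\eps=\frac{(\Theta q)_\eps}{\Theta_\eps},\qquad
\eta^\eps=\gamma\Big(\frac{(\Theta q^2)_\eps}{\Theta_\eps}-(q^\eps)^2\Big).
\]
The functions $\rho^\eps$ and $q^\eps$ are the time and space derivatives of $\gamma^{-1}\log\Theta_\eps$, so they satisfy \eqref{product}. By Lemma \ref{lemX}, $q$ is continuous. Hence $q^\eps\to q$ and $\eta^\eps\to0$ uniformly. Also $\rho^\eps_t\to\rho_t$ weakly for each $t$, with uniformly bounded mass.

Mollifying \eqref{Seq} gives $S_\eps/\Theta_\eps=\rho^\eps-\px q^\eps-\bar f+\eta^\eps$. By the product rule,
\[
d\Big(\frac{S_\eps}{\Theta_\eps}\Big)=-\gamma\rho^\eps\frac{S_\eps}{\Theta_\eps}\,dt+\frac{dS_\eps}{\Theta_\eps}.
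\]
Using \eqref{product}, we rewrite this as
\begin{equation}\label{molleq}
d\Big(\rho^\eps-\px q^\eps+\eta^\eps+\frac\gamma2(q^\eps)^2\Big)
=\gamma\Big(\px(\rho^\eps q^\eps)+(\bar f-\eta^\eps)\rho^\eps-(\rho^\eps)^2\Big)dt+\frac{dS_\eps}{\Theta_\eps}.
\end{equation}
Tested with $\psi$, the last term is the integral of $e^{\gamma V_0}(\psi/\Theta_\eps)_\eps$ against $L$. It converges in probability, uniformly in time, to
\[
M_t(\psi):=\int_0^t\!\!\int_\T e^{-\gamma u}\psi\,dL,
\]
which has quadratic variation $\sigma^2\int_0^t\la\rho_r,\psi^2\ra dr$.

Take first $\psi=1$. Along a subsequence, all terms of \eqref{molleq} other than $\int_0^T\!\int_\T(\rho^\eps)^2$ are almost surely bounded, so this term is bounded too. Since $\rho_\eps\le C\rho^\eps$, we obtain $\rho\in L^2((0,T)\times\T)$. It follows that $\rho^\eps\to\rho$ in this space. We can now pass to the limit in \eqref{molleq} for any $\psi$. As $\la\px q_t-\px q_0,\psi\ra=\int_0^t\la\rho_r,\psi''\ra dr$, the limit is \eqref{mp} with $b=\gamma$.
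\end{proof}

\section{Pathwise uniqueness for the interface}\label{secint}

In this section the noise is restricted to a bounded region. For a deterministic Borel set $D\subset\T\times[0,K]$, let $G_D$ and $H_D$ be given by \eqref{force} with $\mathbf 1_DW$ in place of $W$. We drop the index $D$ when it is fixed. Constants may depend on the realization of $W$ unless they are said to be deterministic. We fix
\[
\beta=\frac\alpha2,\qquad\theta\in\Big(\alpha,\frac12\Big)\quad\text{such that}\quad\delta:=\theta(2+\beta)-1>0.
\]
Note that $\delta<\alpha$.

\subsection{The force along a curve}

We use two classical results.
\begin{itemize}
\item \emph{Dudley's entropy bound} \cite{Dudley}. Let $X$ be a centred Gaussian process on a bounded pseudometric space $(\mathcal A,d)$ with $\E|X(A)-X(A')|^2\le Cd(A,A')^2$. If the covering numbers of $\mathcal A$ grow at most polynomially, then $X$ has a version which is H\"older continuous for $d$ with every exponent below $1$.
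\item \emph{The sewing lemma} \cite{FP}. Let $X(x,y)$ be continuous, and suppose that $|X(x,y)-X(x,z)-X(z,y)|\le c(y-x)^{1+\delta}$ for $x\le z\le y$. Then the Riemann sums of $X$ over $[x,y]$ converge to an additive function of intervals, which differs from $X(x,y)$ by at most $C_\delta c(y-x)^{1+\delta}$.
\end{itemize}
The construction below is a variant of nonlinear Young integration \cite{CG}, with chords in place of horizontal segments.

\begin{lem}\label{lemG}
There is a version of $G_D$ which almost surely maps $C^{1+\beta}(\T)$ to $\Cd$ and has the following properties.
\begin{itemize}
\item[(i)] $\|H(\lambda)\|_\Cd\le C(1+\|\lambda\|_{C^{1+\beta}})^{1-\alpha}$.
\item[(ii)] For $\lambda,\lambda'$ in a bounded subset of $C^{1+\beta}$ and $0\le y-x\le1$,
\[
\big|(G(\lambda)-G(\lambda'))[x,y]\big|\le C\Big((y-x)\sup_{[x,y]}|\lambda-\lambda'|\Big)^\theta+C(y-x)^{1+\delta}.
\]
\item[(iii)] If $\lambda_n\to\lambda$ uniformly and $(\lambda_n)$ is bounded in $C^{1+\beta}$, then $G(\lambda_n)[x,y]\to G(\lambda)[x,y]$ and $H(\lambda_n)[x,y]\to H(\lambda)[x,y]$, uniformly for $0\le y-x\le1$.
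\end{itemize}
Moreover, suppose that $D$ and $D'$ agree below a deterministic continuous curve $\mu$. Then almost surely $G_D(\lambda)=G_{D'}(\lambda)$ for all $\lambda<\mu$.
\end{lem}

\begin{proof}
Let $\mathcal A$ consist of the parts of rectangles $[x,y]\times[0,K]$, $0\le y-x\le1$, which lie below a straight line. We view them as subsets of $\T\times[0,K]$. They are convex polygons with at most five vertices, so $\mathcal A$ has polynomial covering numbers for $d(A,A')=|A\triangle A'|^{1/2}$. By Dudley's bound, $X(A)=\sigma\int_{A\cap D}e^{\gamma v}dW$ has a version with
\begin{equation}\label{dudley}
|X(A)-X(A')|\le C|A\triangle A'|^\theta\qquad\text{for all }A,A'\in\mathcal A.
\end{equation}
By continuity, this version is additive under all vertical cuts simultaneously.

Let $X_\lambda(x,y)$ be the value of $X$ when the line is the chord of $\lambda$ over $[x,y]$. For $x\le z\le y$, this chord differs from the chords over $[x,z]$ and $[z,y]$ by at most $\|\lambda\|_{C^{1+\beta}}(y-x)^{1+\beta}$ on these intervals. By \eqref{dudley} the sewing lemma applies. It defines $G(\lambda)$, and
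\begin{equation}\label{sew}
|G(\lambda)[x,y]-X_\lambda(x,y)|\le C\|\lambda\|_{C^{1+\beta}}^\theta(y-x)^{1+\delta}.
\end{equation}
For deterministic $\lambda$, the Riemann sums also converge in $L^2$ to the Wiener integral in \eqref{force}. We have therefore constructed a version of $G$.

Let $\Lambda=1+\|\lambda\|_{C^{1+\beta}}$ and $y-x\le1/\Lambda$. By \eqref{dudley} with $A'=\emptyset$ and by \eqref{sew}, $|G(\lambda)[x,y]|\le C(y-x)^\theta$. The function $e^{-\gamma\lambda_+}$ is bounded by $1$ and is $\gamma\Lambda$-Lipschitz. So \eqref{mult} gives $|H(\lambda)[x,y]|\le C(y-x)^\alpha$. If instead $1/\Lambda<y-x\le1$, we cut $[x,y]$ into at most $2\Lambda(y-x)$ such intervals and obtain the bound $C\Lambda^{1-\alpha}(y-x)$. This proves (i).

Property (ii) follows from \eqref{dudley} and \eqref{sew}. For (iii), apply (ii) on $j$ equal subintervals of $[x,y]$, then let $n\to\infty$ and $j\to\infty$. This gives the claim for $G$. The claim for $H$ follows from \eqref{mult}, since $\lambda_n\to\lambda$ in $C^1$ and hence $e^{-\gamma(\lambda_n)_+}\to e^{-\gamma\lambda_+}$ in $H^1$.

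Finally, the processes $X$ for $D$ and $D'$ agree whenever the line lies strictly below $\mu$ on $[x,y]$. This holds almost surely for rational parameters, and then for all parameters by continuity. If $\lambda<\mu$, all sufficiently short chords of $\lambda$ lie strictly below $\mu$.
\end{proof}

By the last statement, the force in \eqref{qew} is well defined by $G(\lambda)=G_{\T\times[0,K]}(\lambda)$, for any positive integer $K>\max\lambda$.

\subsection{Comparison and extremal solutions}

\begin{lem}[Strict comparison]\label{lemcomp}
Let $u,u'\in\X$ and $w=u'-u$. Suppose that $w_0\ge0$ and
\[
\partial_tw-\Delta w=H(u')-H(u)+g,
\]
where $g$ is continuous and $g\ge\eps>0$. Then $w_t>0$ for all $t>0$. The same holds on any shorter time interval.
\end{lem}

\begin{proof}
Suppose that $w_{t_0}\ge0$, and that $w_t(x)\le0$ at some point with $t=t_0+\ell^2$ and $0<\ell\le1$. We show that $\ell$ is bounded below by a positive number independent of $t_0$ and $x$. The lemma then follows in finitely many time steps.

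The time regularity of $w$ gives $w_{t_0}(x)\le C\ell^{1+\alpha}$. From
\[
0\le w_{t_0}(x\pm\ell)\le w_{t_0}(x)\pm\ell\,\px w_{t_0}(x)+C\ell^{1+\alpha}
\]
we get $|\px w_{t_0}(x)|\le C\ell^\alpha$. Consequently
\begin{equation}\label{flat}
|w_r(y)|\le C(\ell+|y-x|)^{1+\alpha}\qquad\text{for }r\in[t_0,t],\ y\in\R.
\end{equation}
Write $\zeta_r=H(u'_r)-H(u_r)$ as
\[
\zeta_r=\chi_r\big(\rho_0-f+G(u'_r)\big)+e^{-\gamma(u_r)_+}\big(G(u'_r)-G(u_r)\big),\qquad\chi_r=e^{-\gamma(u'_r)_+}-e^{-\gamma(u_r)_+}.
\]
Let $|y-x|\le1$ and $\varrho=\ell+|y-x|$. The function $\chi_r$ is Lipschitz uniformly in $r$, and $|\chi_r|\le\gamma|w_r|$. By \eqref{mult} and \eqref{flat}, the first term contributes at most $C\varrho^{1+\alpha}$ to $|\zeta_r[x,y]|$. By \eqref{mult}, \eqref{flat} and Lemma \ref{lemG}(ii), the second contributes at most $C\varrho^{\theta(2+\alpha)}+C\varrho^{1+\delta}$. Hence
\[
|\zeta_r[x,y]|\le C(\ell+|y-x|)^{1+\delta}.
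\]
This also holds for $|y-x|>1$, because $\zeta_r$ is bounded in $\Cd$. Since $t-r\le\ell^2$, formula \eqref{heat} gives $|P_{t-r}\zeta_r(x)|\le C(t-r)^{-1/2}\ell^{1+\delta}$. Duhamel's formula from time $t_0$ yields
\[
0\ge w_t(x)\ge\eps\ell^2-C\ell^{2+\delta}.
\]
Thus $\ell^\delta\ge\eps/C$.
\end{proof}

\begin{lem}\label{lemext}
Almost surely, Problem \eqref{qew} with force $H_D$ has solutions $\uu$ and $\ou$ such that every solution on any interval $[0,t]$ lies between them. They are nonnegative and nondecreasing in time. They are measurable with respect to the completed $\sigma$-field generated by $\mathbf 1_DW$.
\end{lem}

\begin{proof}
For $|c|\le1$, consider the map $u\mapsto\int_0^\cdot P_{\cdot-r}(H(u_r)+c)\,dr$. By \eqref{schauder} and Lemma \ref{lemG}(i), it preserves a large closed ball of $\X$, independent of $c$. This ball is convex, and it is compact for uniform convergence. The map is continuous on it by Lemma \ref{lemG}(iii) and \eqref{heat}. Schauder's fixed point theorem gives a solution $u^c$ of the equation with force $H+c$.

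By Lemma \ref{lemcomp}, $u^c$ increases with $c$. The limits $\uu=\lim_{c\uparrow0}u^c$ and $\ou=\lim_{c\downarrow0}u^c$ are uniform by compactness, and they solve \eqref{qew}. The same lemma places every solution on $[0,t]$ between $u^{-c}$ and $u^c$ for all $c>0$. This proves extremality.

On nonpositive curves, $H$ equals $\rho_0$. Lemma \ref{lemcomp} with $g=\rho_0+\eps$ therefore gives $\uu_t\ge-\eps t$ for all $\eps>0$, so $\uu\ge0$. Next let $t_0>0$ and $c>0$. The shifted functions $\uu_{t_0+\cdot}$ and $u^c_{t_0+\cdot}$ have nonnegative initial values. By Lemma \ref{lemcomp},
\[
\uu_{t_0+t}\ge u^{-c}_t,\qquad u^c_{t_0+t}\ge\ou_t.
\]
Letting $c\downarrow0$ proves that both extremal solutions are nondecreasing.

The pairs $(\omega,u)$ such that $u$ is a solution and $u_t(x)\ge v$ form a measurable subset of $\Omega\times C([0,T]\times\T)$. Its projection on $\Omega$ is $\{\ou_t(x)\ge v\}$, which belongs to the completed $\sigma$-field by the measurable projection theorem. The argument for $\uu$ is the same.
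\end{proof}

For a deterministic smooth curve $\mu$, let $\mathcal G_\mu$ be the completed $\sigma$-field generated by $W$ on $\{v\le\mu(x)\}$. Let $\uu^\mu$ and $\ou^\mu$ be the extremal solutions for the region $D\cap\{v\le\mu(x)\}$. They are $\mathcal G_\mu$-measurable.

\begin{lem}[Locality]\label{lemloc}
For each $t$, the events $\{\ou_t<\mu\}$ and $\{\ou^\mu_t<\mu\}$ coincide almost surely, and on them $\ou=\ou^\mu$ on $[0,t]$. The same holds for $\uu$.
\end{lem}

\begin{proof}
By Lemma \ref{lemG}, the two forces agree on curves below $\mu$. Suppose that $\ou_t<\mu$. By monotonicity in time and uniform convergence, $\ou$ and $u^c$, for small $c>0$, stay below $\mu$ on $[0,t]$. On this interval they also solve the corresponding equations for the smaller region. Extremality and Lemma \ref{lemcomp} give $\ou\le\ou^\mu\le u^c$ there, and we let $c\downarrow0$. If $\uu_t<\mu$, we obtain $u^{-c}\le\uu^\mu\le\uu$ in the same way. Exchanging the two regions gives the converse inclusions.
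\end{proof}

\subsection{Equality of the extremal solutions}

The next lemma is a form of optional sampling for a multiparameter time change, in the spirit of \cite{Kurtz}. Enumerate the trigonometric polynomials with rational coefficients. For $\lambda\in C^{1+\alpha}(\T)$, let $\mu_n(\lambda)$ be the first one such that
\begin{equation}\label{select}
\lambda<\mu_n(\lambda),\qquad\|\mu_n(\lambda)-\lambda\|_{C^{1+\beta}}\le1/n.
\end{equation}
It exists because $\beta<\alpha$.

\begin{lem}\label{lemopt}
Fix $t$. Let $\psi$ be a $C^1(\T)$-valued measurable function of $\uu|_{[0,t]}$ with $\|\psi\|_\infty\le1$. Then $\la G(\ou_t)-G(\uu_t),\psi\ra$ has mean zero, and its second moment is bounded by a deterministic constant depending only on $\sigma$, $\gamma$ and $K$.
\end{lem}

\begin{proof}
Let $\lambda$ be $\uu_t$ or $\ou_t$, and put $X_n=\la G(K)-G(\mu_n(\lambda)),\psi\ra$, where $K$ stands for the constant curve. Fix $\mu$ in the enumeration and let $E=\{\mu_n(\lambda)=\mu\}$. On $E$ we have $\uu_t\le\lambda<\mu$. By Lemma \ref{lemloc}, both $E$ and $\mathbf 1_E\psi$ are $\mathcal G_\mu$-measurable.

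On the other hand, $G(K)-G(\mu)$ is a Wiener integral over the part of $D$ above $\mu$, so it is independent of $\mathcal G_\mu$. Therefore
\[
\E[X_n\mathbf 1_E]=0,\qquad\E[X_n^2\mathbf 1_E]\le\sigma^2Ke^{2\gamma K}\,\Pb(E).
\]
Summing over $\mu$ shows that the $X_n$ are centred and bounded in $L^2$. By Lemma \ref{lemG}(iii), they converge almost surely to $\la G(K)-G(\lambda),\psi\ra$. This limit is centred and satisfies the same bound. It remains to subtract the results for the two choices of $\lambda$.
\end{proof}

\begin{prop}\label{propuniq}
Almost surely $\uu=\ou$. Consequently, for almost every $W$, Problem \eqref{qew} has at most one solution.
\end{prop}

\begin{proof}
Write $u=\uu$, $V=V_0+u$, $q=\px V$, and set
\[
w=\ou-u\ge0,\qquad z=\frac{e^{\gamma w}-1}\gamma\ge0,\qquad\chi=e^{-\gamma V}.
\]
The two equations read
\begin{align*}
\partial_tu&=\px q+\bar f+e^{-\gamma u}\big(\rho_0-f+G(u)\big),\\
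\partial_t\ou&=\px(q+\px w)+\bar f+e^{-\gamma\ou}\big(\rho_0-f+G(\ou)\big).
\end{align*}
Their left-hand sides are finite measures on $[0,T]\times\T$, by monotonicity. Their right-hand sides are bounded functionals on $C^1(\T)$, uniformly in time. By approximation, both equations can be tested with any function in $C([0,T];C^1(\T))$.

For fixed $x$, the functions $u$ and $\ou$ are continuous and nondecreasing in $t$. The chain rule for Stieltjes integrals gives
\[
d(z\chi)=e^{\gamma w}\chi\,d\ou-\chi\,du-2\gamma z\chi\,du\le e^{\gamma w}\chi\,d\ou-\chi\,du.
\]
We therefore test the second equation with $e^{\gamma w}\chi$, test the first with $\chi$, and subtract. Since $\px\chi=-\gamma q\chi$ and $\px(e^{\gamma w}\chi)=\gamma e^{\gamma w}\chi(\px w-q)$, the elastic terms give
\begin{align*}
-\la q+\px w,\px(e^{\gamma w}\chi)\ra+\la q,\px\chi\ra
&=\gamma\la e^{\gamma w}\chi,q^2-(\px w)^2\ra-\gamma\la\chi,q^2\ra\\
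&\le\gamma^2\la z\chi,q^2\ra.
\end{align*}
The terms containing $\bar f$ give $\gamma\bar f\la z,\chi\ra$. The terms containing $\rho_0-f$ cancel, because $e^{-\gamma\ou}e^{\gamma w}=e^{-\gamma u}$. With $c_t=\gamma^2\|q_t\|_\infty^2+\gamma|\bar f|$, we obtain
\[
d\la z,\chi\ra\le c_t\la z,\chi\ra\,dt+\la G(\ou_t)-G(u_t),e^{-\gamma u_t}\chi_t\ra\,dt.
\]
As $z_0=0$, it follows that
\begin{equation}\label{gronwall}
0\le e^{-\int_0^tc}\,\la z_t,\chi_t\ra\le\int_0^t\la G(\ou_r)-G(u_r),\psi_r\ra\,dr,
\qquad\psi_r=\exp\Big(-\int_0^rc-\gamma V_0-2\gamma u_r\Big).
\end{equation}
The function $\psi_r$ depends only on $\uu|_{[0,r]}$, and it is bounded by the deterministic number $e^{\gamma\|V_0\|_\infty}$. By Lemma \ref{lemopt} and Fubini's theorem, the right-hand side of \eqref{gronwall} has mean zero. Hence $z_t=0$ almost surely for each $t$, and $\uu=\ou$ by continuity.

Apply this to $D=\T\times[0,K]$ for every positive integer $K$. Any two solutions of \eqref{qew} stay below some such $K$. They then solve the problem with force $H_D$, so they coincide.
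\end{proof}

\section{Uniqueness in law and convergence of the whole sequence}\label{secuniq}

We return to general data satisfying $H_1$--$H_3$. Let $\rho$ be a martingale solution with filtration $(\mathcal F_t)$.

\subsection{Regularity of martingale solutions}

\begin{lem}\label{lemtrans}
Let $L_t(\psi)=\int_0^t\!\int_\T e^{\gamma u}\psi\,dM$. Then
\begin{equation}\label{expform}
e^{\gamma u_t}(\rho_t-\Delta u_t-f)=\rho_0-f+L_t-(b-\gamma)\int_0^te^{\gamma u_r}\rho_r^2\,dr.
\end{equation}
Moreover, $h=e^{-\gamma V}\rho$ satisfies, in the weak sense,
\begin{equation}\label{heq}
dh=\Big(\Delta h+2\gamma\px(qh)+(\gamma^2q^2+\gamma\bar f)h-(b+\gamma)\rho h\Big)dt+e^{-\gamma V}dM.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta^\eps=\frac\gamma2((q^2)_\eps-q_\eps^2)$ and $c^\eps=(\rho q)_\eps-\rho_\eps q_\eps$. Since $q$ is continuous, $\eta^\eps\to0$ uniformly and $c^\eps\to0$ in $L^1$. We mollify \eqref{mp} and apply \eqref{product} to $(\rho_\eps,q_\eps)$. This gives
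\[
d(\rho_\eps+\eta^\eps)=\Big(\Delta\rho_\eps+\gamma\rho_\eps(\bar f+\px q_\eps)-b(\rho^2)_\eps+\gamma\px c^\eps\Big)dt+dM_\eps.
\]
As $d(\px q_\eps)=\Delta\rho_\eps\,dt$, the product rule yields
\[
d\Big(e^{\gamma u_\eps}(\rho_\eps+\eta^\eps-\px q_\eps-\bar f)\Big)
=e^{\gamma u_\eps}\Big(\big(\gamma\rho_\eps(\rho_\eps+\eta^\eps)-b(\rho^2)_\eps+\gamma\px c^\eps\big)dt+dM_\eps\Big).
\]
Test with a smooth $\psi$. Then $e^{\gamma u_\eps}\psi\to e^{\gamma u}\psi$ in $C([0,T];C^1)$, while $\rho_\eps^2$ and $(\rho^2)_\eps$ tend to $\rho^2$ in $L^1$. In the limit we get \eqref{expform}.

For \eqref{heq}, apply the product rule to $e^{-\gamma V_\eps}(\rho_\eps+\eta^\eps)$. The derivative of the weight adds the drift $-\gamma e^{-\gamma V_\eps}\rho_\eps(\rho_\eps+\eta^\eps)$. With $h^\eps=e^{-\gamma V_\eps}\rho_\eps$ we have
\[
e^{-\gamma V_\eps}(\Delta\rho_\eps+\gamma\rho_\eps\px q_\eps)=\Delta h^\eps+2\gamma\px(q_\eps h^\eps)+\gamma^2q_\eps^2h^\eps.
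\]
We pass to the limit as before.
\end{proof}

The moment argument in the next proof follows \cite{KS}.

\begin{lem}\label{lemreg}
Almost surely $\rho$ is continuous on $[0,T]\times\T$ and $u\in\X$.
\end{lem}

\begin{proof}
Let $\tau\le T$ be a stopping time up to which $\|V\|_{C^1}$ and $\la\rho,1\ra$ are bounded by a deterministic constant. All constants in this proof are deterministic. Set
\[
Z_t(x)=\int_0^{t\wedge\tau}\!\!\int_\T p_{t-r}(x-y)e^{-\gamma V_r(y)}M(dr,dy).
\]
The bound on the mass gives $\sup_t\E\|Z_t\|_{L^2}^2<\infty$. Test \eqref{heq} with $p_{t-r+\eps}(x-\cdot)$ and let $\eps\to0$ in $L^1(dx)$. For each $t$, almost surely on $\{t\le\tau\}$,
\begin{equation}\label{mild}
h_t=P_th_0+\int_0^t\Big(2\gamma\px P_{t-r}(qh)+P_{t-r}\big((\gamma^2q^2+\gamma\bar f)h-(b+\gamma)\rho h\big)\Big)dr+Z_t.
\end{equation}

Define $(\K g)_t=\int_0^t(t-r)^{-1/2}P_{2(t-r)}g_r\,dr$. The operator $\K^n$ has kernel
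\[
\pi^{n/2}\,\Gamma(n/2)^{-1}(t-r)^{n/2-1}p_{2(t-r)}.
\]
Iteration therefore gives the following implication, for nonnegative $g^0$ and nonnegative $g\in L^\infty(0,T;L^1)$:
\begin{equation}\label{resolvent}
g\le g^0+C\K g\quad\Longrightarrow\quad g\le g^0+C'\K g^0.
\end{equation}
For $t\le T$, the kernels $p_t$, $|\px p_t|$ and $p_t^2$ are bounded by $Ct^{-1/2}p_{2t}$. Let $\tilde h=h\mathbf 1_{t\le\tau}$. Dropping the term $-(b+\gamma)\rho h$ in \eqref{mild}, we find, almost everywhere,
\[
\tilde h\le C+|Z|+C\K\tilde h,\qquad\E Z^2\le C\K\,\E\tilde h.
\]
Hence $\E\tilde h\le C+C\K\,\E\tilde h$, and $\E\tilde h$ is essentially bounded by \eqref{resolvent}. Applied pathwise, \eqref{resolvent} gives $\tilde h\le C(1+|Z|+\K|Z|)$. Let $a_p=\operatorname{ess\,sup}_{t,x}\|\tilde h_t(x)\|_{L^p(\Omega)}$. The Burkholder--Davis--Gundy and Minkowski inequalities give $a_{2p}\le C_p(1+a_p^{1/2})$, so all $a_p$ are finite.

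The standard heat kernel estimate \cite[Chapter 3]{Walsh} now gives
\begin{equation}\label{Zinc}
\E|Z_t(x)-Z_{t'}(x')|^{2p}\le C_p\,a_p^p\,\big(|t-t'|^{1/2}+|x-x'|\big)^p.
\end{equation}
By Kolmogorov's criterion $Z$ has a continuous version, so $\tilde h$ is almost surely bounded. The right-hand side of \eqref{mild} is then jointly continuous. By weak continuity it equals $h_t$ for all $t\le\tau$. Removing the localization proves the continuity of $\rho$.

As in Lemma \ref{lemX}, $L$ is bounded in $\Cd$. By \eqref{expform} and \eqref{mult}, so is $\partial_tu-\Delta u$. Estimate \eqref{schauder} gives $u\in\X$.
\end{proof}

\subsection{Identification of the disorder}

\begin{prop}\label{propembed}
On an extension of the probability space there is a white noise $W$ on $\T\times\R_+$ such that almost surely $L_t=G(u_t)$ for all $t\le T$.
\end{prop}

\begin{proof}
Let $W'$ be a white noise on $\T\times\R_+$, independent of $\mathcal F_T$. For a Borel function $g\in L^2(\T\times\R_+)$, set
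\[
I_t(g)=\frac1\sigma\int_0^t\!\!\int_\T g(x,u_r(x))\,M(dr,dx),\qquad W(g)=I_T(g)+W'\big(g\mathbf 1_{\{v>u_T(x)\}}\big).
\]
By the substitution $v=u_r(x)$, the quadratic variation of $I(g)$ is $A_t=\iint_{v\le u_t(x)}g^2$. Thus $\exp(iI_t(g)+\frac12A_t)$ is a bounded martingale. Conditioning first on $\mathcal F_T$, we get
\begin{equation}\label{condgauss}
\E\big[e^{i(W(g)-I_t(g))}\mid\mathcal F_t\big]=\exp\Big(-\frac12\iint_{v>u_t(x)}g^2\Big).
\end{equation}
Since $W$ is linear in $g$, the case $t=0$ shows that $W$ is a white noise.

Fix $t$ and a smooth $\psi$. For a deterministic smooth curve $\mu$, take $g=\sigma\psi(x)e^{\gamma v}\mathbf 1_{\{v\le\mu(x)\}}$. Then $W(g)=\la G(\mu),\psi\ra$, and $I_t(g)=L_t(\psi)$ on $\{u_t<\mu\}$. The curves $\mu_n=\mu_n(u_t)$ of \eqref{select} are $\mathcal F_t$-measurable and take countably many values. By \eqref{condgauss}, conditionally on $\mathcal F_t$, the variable $\la G(\mu_n),\psi\ra-L_t(\psi)$ is centred Gaussian with variance
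\[
\sigma^2\int_\T\psi(x)^2\int_{u_t(x)}^{\mu_n(x)}e^{2\gamma v}\,dv\,dx.
\]
This variance tends to zero, while $\la G(\mu_n),\psi\ra\to\la G(u_t),\psi\ra$ by Lemma \ref{lemG}(iii). Hence $L_t(\psi)=\la G(u_t),\psi\ra$ almost surely. Both sides are continuous in $t$ and $\psi$.
\end{proof}

\subsection{Change of the parameter $b$}

The Girsanov transformation of \cite{Dawson} connects the different values of $b$. The point to check is that the exponential local martingale is a true martingale.

\begin{lem}\label{lemgirs}
Let $b'\ge0$, and let $\mathcal D$ be the stochastic exponential of $(b-b')\sigma^{-2}\int_0^t\!\int_\T\rho\,dM$. Then $\E\mathcal D_T=1$, and under $\mathcal D_T\Pb$ the process $\rho$ is a martingale solution with $b'$ in place of $b$.
\end{lem}

\begin{proof}
Let $\tau_n$ be the first time at which $\|\rho\|_\infty\ge n$, capped at $T$, where $n>\|\rho_0\|_\infty$. By Novikov's criterion, $\Pb_n=\mathcal D_{\tau_n}\Pb$ is a probability measure. By Girsanov's theorem, under $\Pb_n$ the process $\rho$ satisfies Definition \ref{defmart} with parameter $b'$ up to time $\tau_n$. As $\E\mathcal D_T\ge\Pb_n(\tau_n=T)$, it suffices to prove that $\Pb_n(\tau_n<T)\to0$.

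Let $\mathcal E_t=\la\rho_t,1\ra+\frac\gamma2\|q_t\|_{L^2}^2$. By \eqref{mp} with $\psi=1$, and since $b'\ge0$, the process $e^{-\gamma|\bar f|t}\mathcal E_t$ stopped at $\tau_n$ is a nonnegative $\Pb_n$-supermartingale. Let $\tau$ be the minimum of $\tau_n$ and the first time at which $\mathcal E\ge R$. Then $\Pb_n(\tau<\tau_n)\le C/R$. Up to time $\tau$, both $\|q\|_{L^2}$ and $\|V\|_\infty$ are bounded by a deterministic constant $C_R$, independent of $n$.

The derivations of \eqref{mild} and \eqref{Zinc} remain valid under $\Pb_n$ up to time $\tau$. Using $\|\px p_t\|_{L^2}\le Ct^{-3/4}$ and $\|p_t\|_\infty\le Ct^{-1/2}$, we get
\[
\|h_t\|_\infty\le C+\|Z_t\|_\infty+C_R\int_0^t(t-r)^{-3/4}\|h_r\|_\infty\,dr,\qquad t\le\tau.
\]
Let $h^*=\sup_{t\le\tau}\|h_t\|_\infty$, which is bounded for fixed $n$. The singular Gronwall lemma gives $h^*\le C_R(1+\sup|Z|)$. The constant in \eqref{Zinc} depends on $V$ only through $\|V\|_\infty$. With $p=5$ and Kolmogorov's criterion, we obtain
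\[
\E_n(h^*)^{10}\le C_R\big(1+\E_n(h^*)^5\big).
\]
Hence $\E_n(h^*)^{10}\le C_R$, and $\Pb_n(\tau_n<T)\le C/R+C_Rn^{-10}$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Lemma \ref{lemreg} gives the continuity of $\rho$ and the property $u\in\X$. Inserting Proposition \ref{propembed} in \eqref{expform} gives \eqref{memory}. This proves Theorem \ref{thmB}(ii).

Let $b=\gamma$. The martingale problem \eqref{mp} depends on $(a,\phi_0)$ only through $f$, so we may assume $a=0$. A martingale solution then exists by Lemma \ref{leminit} and Proposition \ref{propexist}. By \eqref{memory}, its odometer solves \eqref{qew} for some white noise $W$.

By Lemma \ref{lemext} and Proposition \ref{propuniq}, the problem with the noise restricted to $\T\times[0,K]$ has a unique solution $u^{(K)}$, which is a measurable function of $W$. Problem \eqref{qew} is solvable exactly when $u^{(K)}<K$ for some integer $K$, and its solution is then $u^{(K)}$. This event depends only on $W$, and we have just seen that it has probability one. Thus \eqref{qew} has almost surely a unique solution $\mathcal U(W)$, with $\mathcal U$ measurable. The odometer of every martingale solution with $b=\gamma$ has the law of $\mathcal U(W)$. This proves Theorem \ref{thmB}(i), and Theorem \ref{thmA} for $b=\gamma$.

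For general $b$, existence follows from Lemma \ref{lemgirs}. For uniqueness, note that $M$ is adapted to the filtration of $\rho$, so we may work on the canonical space $C([0,T]\times\T)$. Lemma \ref{lemgirs} transforms any solution law $\Pb$ with parameter $b$ into the unique solution law $\Pb^\gamma$ with parameter $\gamma$. The densities for the changes from $b$ to $\gamma$ and from $\gamma$ to $b$ are reciprocal. Hence $\Pb$ is the image of $\Pb^\gamma$ under the second change, and it is uniquely determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{skor}, Lemma \ref{lemfields} and Proposition \ref{propexist}, every subsequence of $(\rho^N,\phi^N,u^N)$ has a further subsequence which converges in law to a martingale solution and its odometer. By Theorem \ref{thmA}, the law of the limit does not depend on the subsequence, so the whole sequence converges. Theorem \ref{thmB} identifies the limiting odometer with the solution of \eqref{qew}.
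\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aldous} D. Aldous, Stopping times and tightness, \emph{Ann. Probab.} 6 (1978).

\bibitem{BGN} \v{L}. Ba\v{n}as, B. Gess and M. Neu\ss, Stochastic partial differential equations arising in self-organized criticality, arXiv:2104.13336.

\bibitem{BNSZ} C. Bauzet, F. Nabet, K. Schmitz and A. Zimmermann, Convergence of a finite-volume scheme for a heat equation with a multiplicative Lipschitz noise, \emph{ESAIM Math. Model. Numer. Anal.} 57 (2023).

\bibitem{BG} L. Bertini and G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, \emph{Comm. Math. Phys.} 183 (1997).

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{Dawson} D. A. Dawson, Geostochastic calculus, \emph{Canad. J. Statist.} 6 (1978).

\bibitem{DDS} N. Dirr, P. W. Dondl and M. Scheutzow, Pinning of interfaces in random media, arXiv:0911.4254.

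\bibitem{DS} P. W. Dondl and M. Scheutzow, Positive speed of propagation in a semilinear parabolic interface model with unbounded random coefficients, arXiv:1102.5691.

\bibitem{Dudley} R. M. Dudley, Sample functions of the Gaussian process, \emph{Ann. Probab.} 1 (1973).

\bibitem{FP} D. Feyel and A. de La Pradelle, Curvilinear integrals along enriched paths, \emph{Electron. J. Probab.} 11 (2006).

\bibitem{FG} F. Flandoli and D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995).

\bibitem{GCY} A. Gonz\'alez Casanova and J. Yang, From individual-based models to general stochastic reaction diffusion equations, arXiv:2610.02669.

\bibitem{HL} M. Hairer and C. Labb\'e, A simple construction of the continuum parabolic Anderson model on $\R^2$, \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{JS} H.-K. Janssen and O. Stenull, Directed percolation with a conserved field and the depinning transition, \emph{Phys. Rev. E} 94 (2016), 042138.

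\bibitem{KS} N. Konno and T. Shiga, Stochastic partial differential equations for some measure-valued diffusions, \emph{Probab. Theory Related Fields} 79 (1988).

\bibitem{Kurtz} T. G. Kurtz, Representations of Markov processes as multiparameter time changes, \emph{Ann. Probab.} 8 (1980).

\bibitem{Lalley} S. P. Lalley, Spatial epidemics: critical behavior in one dimension, arXiv:math/0701698.

\bibitem{LPZ} S. P. Lalley, E. A. Perkins and X. Zheng, A phase transition for measure-valued SIR epidemic processes, arXiv:1111.6451.

\bibitem{LDW} P. Le Doussal and K. J. Wiese, Exact mapping of the stochastic field theory for Manna sandpiles to interfaces in random media, \emph{Phys. Rev. Lett.} 114 (2015), 110601.

\bibitem{LXY} P.-S. Li, J. Xiong and X. Yang, Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient, arXiv:2611.26544.

\bibitem{MY} T. Matsuda and J. Yi, The quenched Edwards--Wilkinson equation with Gaussian disorder, preprint.

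\bibitem{Mid} A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, \emph{Phys. Rev. Lett.} 68 (1992), 670--673.

\bibitem{MT} C. Mueller and R. Tribe, Stochastic p.d.e.'s arising from the long range contact and long range voter processes, \emph{Probab. Theory Related Fields} 102 (1995).

\bibitem{MP} L. Mytnik and E. Perkins, Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case, \emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{PSV} R. Pastor-Satorras and A. Vespignani, Field theory of absorbing phase transitions with a nondiffusive conserved field, \emph{Phys. Rev. E} 62 (2000), R5875--R5878.

\bibitem{PR} N. Perkowski and T. Rosati, A rough super-Brownian motion, \emph{Ann. Probab.} 49 (2021).

\bibitem{VDMZ} A. Vespignani, R. Dickman, M. A. Mu\~noz and S. Zapperi, Driving, conservation, and absorbing states in sandpiles, \emph{Phys. Rev. Lett.} 81 (1998), 5676--5679.

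\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential equations, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986.

\end{thebibliography}

\end{document}
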